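# Almost every binary bireversible automaton generates a free group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to renaming states, asymptotically $(n+1)!$ binary automata with $n$ states generate a free group of rank $n$. We also remove the parity restrictions from the theorems of Vorobets–Vorobets and Steinberg–Vorobets–Vorobets, prove the conjecture on Bellaterra-type automata stated by Savchuk and Vorobets, and show that no two-state automaton generates a nonabelian free group.

## 1. Introduction

All automata are finite invertible Mealy automata. Call an automaton **free** if its states freely generate a free group. Since $F_n$ is Hopfian, an $n$-state automaton is free exactly when its group is isomorphic to $F_n$. Over the binary alphabet $\{\mathtt0,\mathtt1\}$, a state is *active* if it interchanges the letters, and *passive* otherwise.

A **chain automaton** is a binary automaton with states $a,b,c_1,\dots,c_m$, where $m\ge1$, and transitions
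$$a\cdot\mathtt0=b\cdot\mathtt1=c_1,\qquad a\cdot\mathtt1=b\cdot\mathtt0=b,\qquad c_i\cdot x=c_{i+1}\ (i<m),\qquad c_m\cdot x=a.$$
The states $a,b$ are active, and each $c_i$ may be active or passive. The case $m=1$ with $c_1$ passive is the Aleshin automaton. Reversing every output of a chain automaton gives its *Bellaterra counterpart*.

### Previous results

Glasner and Mozes [GM] gave the first automata generating nonabelian free groups, with rank equal to half the number of states. For free automata the following was known; see also the survey [RW].

* Vorobets and Vorobets proved that the Aleshin automaton is free [VV1]. They then proved freeness of chain automata with $m$ odd and all $c_i$ passive, and of disjoint unions of distinct such automata [VV2, Theorem 1.3].
* Steinberg, Vorobets and Vorobets [SVV] proved freeness when $m$ is even and the number of passive states is odd. These families contain only exponentially many $n$-state automata.
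* Savchuk and Vorobets [SV] state the conjecture that the Bellaterra counterpart generates the free product of $m+2$ groups of order two whenever some $c_i$ is passive. This holds in the cases above. They prove it when $m\ge2$ and both $c_1$ and $c_m$ are passive, but leave open the freeness of those chain automata.
* Woryna [W] showed that no two-state bireversible automaton is free, and recorded the general two-state problem as open. D'Angeli and Rodaro [DR, Theorem 6.7] obtain a bireversible orbit of letters from freeness. Together these results exclude two-state free automata that are transitive on letters.

### New results

**Theorem 1.** Let $f(n)$ be the number of free binary automata with $n\ge2$ states, up to renaming states. Then
$$(1-o(1))\,(n+1)!\le f(n)\le(n+1)!.$$
Moreover, there is a class $\mathcal G_n$, containing a proportion $1-o(1)$ of the binary bireversible automata on $n$ labelled states, with the following property. Every disjoint union of members of $\mathcal G_n$ whose unlabelled Moore diagrams are pairwise nonisomorphic is free.

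**Theorem 2.**

1. A chain automaton is free if and only if it has a passive state, with the possible exception of the one with four states, two of them passive.
2. A disjoint union of chain automata of distinct sizes is free in each of these cases:
   * (i) each has at least six states and at least one passive state;
   * (ii) each has an odd number of passive states, and the sizes $3$ and $4$ do not both occur.
3. The conjecture stated in [SV] holds without exception.

Case 2(ii) contains [VV2, Theorem 1.3]. We do not decide the exceptional case in part 1.

**Theorem 3.** Let $A$ have at least two states. Let $X_b$ be the union of the orbits of letters on which $A$ restricts to a bireversible automaton. Then $A$ is free if and only if its restriction to $X_b$ is free.

Consequently, no two-state automaton generates a nonabelian free group. A free automaton with $n$ states and $d$ letters exists if and only if $n\ge3$ and $d\ge2$.

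Theorems 1 and 2 follow from a finite criterion for freeness, Theorem 4. As in [GM, VV1], we deduce freeness from transitivity of the dual action. The passage from alternating local actions to global transitivity is inspired by Burger and Mozes [BM].

## 2. Notation

All actions are on the right. Let $A$ have state set $Q$ and alphabet $X$. Write $q\cdot x$ for the next state and $x^q$ for the output. Adjoin the inverse automaton to obtain the state set $Q^\pm=Q\sqcup Q^{-1}$, with $q^{-1}\cdot x^q=(q\cdot x)^{-1}$. The free group $F=F(Q)$, with identity $e$, acts on $X^*$. The automaton is free when this action is faithful.

The automaton is *bireversible* if every letter permutes $Q^\pm$. In that case the free group $\Sigma=F(X)$ acts on $Q^\pm$, and we call its orbits **components**. A word $u\in\Sigma$ can be read from any state $q$, inverse letters being read backwards along edges. This gives a final state $q\cdot u$ and an output $u^q\in\Sigma$. The rules
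$$(ww')\cdot u=(w\cdot u)(w'\cdot u^w),\qquad u^{ww'}=(u^w)^{w'}\tag{1}$$
extend this notation to $w\in F$. They define an action of $\Sigma$ on the Cayley tree $T$ of $F$, fixing $e$. For positive words $u$, the rules (1) make sense for every automaton, and $w\cdot u$ is the section of $w$ at $u$.

We repeatedly use the following fact. If $G$ is subnormal in $P$ and $H$ is normal in $P$, then
$$[H,G,G,\dots,G]\le G\cap H\tag{2}$$
for a sufficiently long iterated commutator. Indeed, each commutation descends one step along a subnormal series from $P$ to $G$.

## 3. A criterion for freeness

Let $C,D$ be components, possibly equal. Say that $C$ is **separated on** $D$ if some $u\in\Sigma$ fixes two states $q,q'\in C$, and the permutations of $D$ induced by $u^q$ and $u^{q'}$

* have different orders, or
* have different cycle types, with $|D|\ge8$.

The *parity* of a binary word is the number of its letters $\mathtt1^{\pm1}$, modulo $2$.

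**Theorem 4.** Let $A$ be bireversible, and assume:

**(H)** For distinct components $C,C'$, the pointwise stabilizer of $C'$ in $\Sigma$ induces at least $\operatorname{Alt}(C)$ on $C$.

Then $A$ is free in each of the following cases.

**(I)** Every component has at least five states and is separated on every component. In addition, if $|C|=5$, then some $u$ fixes $C$ pointwise, and $u^q$ acts on $C^{-1}$ trivially for one $q\in C$ and as a $3$-cycle for the other four.

**(II)** The alphabet is binary, and its letters have opposite signs on every component. Each component $C$ is either the Aleshin automaton or its inverse, or else $|C|\ge4$ and some $u$ fixing $C$ pointwise has outputs $u^q$, $q\in C$, of both parities.

### 3.1. A group acting on the tree

Let $L$ consist of the automorphisms $w\mapsto g(w\cdot u)$ of $T$, with $g\in F$ and $u\in\Sigma$. In case (II), allow only words $u$ of even length. By (1), $L$ is a group. It contains the left translations, so statements about $e$ transfer to every vertex. Condition (H) persists for words of even length, because alternating groups have no subgroup of index two.

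A **block at $v$** is a set $vC$ of neighbours of $v$, where $C$ is a component. Write $L_v$ and $L_{v'v}$ for the pointwise stabilizers of a vertex and an edge. For a block $B$ at $v$, let $L(B)$ be the kernel of $L_v$ on $B$. Condition (H) gives
$$L_{v'v}\text{ induces at least }\operatorname{Alt}(B\setminus\{v'\})\text{ for every block }B\text{ at }v.\tag{3}$$
For $v'\in B$, take a point stabilizer. Otherwise use the kernel on the block containing $v'$.

In case (II), the sign of an even-length word on any component is given by its parity. Thus an element of $L_v$ has the same sign on all blocks at $v$, and we may call it *odd at $v$* or *even at $v$*. The group $L_v$ induces the full symmetric group on each block. Blocks have at least three points, so $L_{v'v}$ contains elements odd at $v$. Hence (3) holds with $\operatorname{Sym}$ in case (II).

**Lemma 5.** Assume (H) and (I). Let $C,D$ be components such that the sets $\Omega_q=qD\setminus\{e\}$, $q\in C$, have at least five points. Then $H=L(C)$ induces on their union a group containing $\prod_{q\in C}\operatorname{Alt}(\Omega_q)$.

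*Proof.* Let $\rho_q$ be the action of $L_{eq}$ on $\Omega_q$. For a word $u$ fixing $q$, the permutation $\rho_q(u)$ is that of $u^q$ on $D$, with the fixed point $q^{-1}$ deleted if $D=C^{-1}$. By (3) and normality, $\rho_q(H)$ is trivial or contains $\operatorname{Alt}(\Omega_q)$. The same alternative holds for all $q$.

Suppose it is trivial. Then $\rho_q$ factors through the alternating or symmetric group induced on $C\setminus\{q\}$. Its image is nonsolvable, so it is faithful on that group. Thus $\rho_q(u)$ has the order of $u$ on $C$. If $|D|\ge8$, the isomorphism is induced by a bijection, so the nontrivial cycle lengths also agree. As this holds for every $q$, it contradicts separation. Hence $\rho_q(H)\ge\operatorname{Alt}(\Omega_q)$.

Put $N_q=H\cap\ker\rho_q$, and suppose all $N_q$ coincide. For $q\ne q'$, the image of $[H,H]$ under $(\rho_q,\rho_{q'})$ is then the graph of an isomorphism $\theta$ between alternating groups. It extends to the symmetric groups, and is induced by a bijection unless the degree is six. Any $u$ fixing $q,q'$ normalizes this graph. The alternating groups have trivial centralizers, so $\rho_{q'}(u)=\theta(\rho_q(u))$. This again contradicts separation.

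By $2$-transitivity on $C$, we conclude that $\rho_{q'}(N_q)$ is nontrivial whenever $q\ne q'$. By normality it contains $\operatorname{Alt}(\Omega_{q'})$. An iterated commutator of all the $N_q$ with $q\ne q'$ therefore induces $\operatorname{Alt}(\Omega_{q'})$ and acts trivially on the other sets. ∎

### 3.2. Stabilizers of paths

Let $\gamma=(v_0,\dots,v_k)$, $k\ge1$, be a path without backtracking. Let $B_i$ be the block at $v_i$ containing $v_{i-1}$, and put
$$K_\gamma=L_{v_{k-1}v_k}\cap\bigcap_{0<i<k}L(B_i).$$
This group fixes $\gamma$. For $k\ge2$ it is normal in $K_{(v_1,\dots,v_k)}$. Hence it is subnormal in $L_{v_{k-1}v_k}$.

**Claim.** For every block $B$ at $v_k$, the group $K_\gamma$ induces on $B\setminus\{v_{k-1}\}$ at least the alternating group in case (I), and the symmetric group in case (II).

A subnormal subgroup of a symmetric group that contains an odd permutation is the whole group. So in case (II) it suffices to find an element of $K_\gamma$ that is odd at $v_k$.

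We use induction on $k$. The case $k=1$ was proved above. Suppose the Claim holds for a path $\gamma$ ending with the edge $(v',v)$. Let $B=vC$ be a block at $v$, and let $B'$ be the block at $v$ containing $v'$. Put $B^\circ=B\setminus\{v'\}$, $H=L(B)$, and
$$(G,P)=\begin{cases}(K_\gamma,\ L_{v'v})&\text{if }B=B',\\ (K_\gamma\cap L(B'),\ L_v)&\text{if }B\ne B'.\end{cases}$$
Then $G$ is subnormal in $P$ and $H$ is normal in $P$. For each $y\in B^\circ$, the extended path $\gamma y$ satisfies
$$G\cap H\le K_{\gamma y}.\tag{4}$$

Moreover, **$G$ induces at least $\operatorname{Alt}(B^\circ)$**. For $B=B'$ this is the inductive hypothesis. Otherwise apply (2) to $L(B')$ and $K_\gamma$ inside $L_{v'v}$. The iterated commutator still induces $\operatorname{Alt}(B)$: in case (I) this group is perfect, and in case (II) we have $[\operatorname{Alt}(B),\operatorname{Sym}(B)]=\operatorname{Alt}(B)$.

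**The step in case (I).** Fix a component $D$, and put $\Omega_z=zD\setminus\{v\}$ for $z\in B^\circ$.

Suppose $|\Omega_z|\ge5$. By Lemma 5, the group induced by $H$ contains $W=\prod_{z\in B^\circ}\operatorname{Alt}(\Omega_z)$. The subgroup $[W,G]$ is normal in $W$. It projects nontrivially to every factor, because $G$ moves every factor. Hence $[W,G]=W$. By (2) and (4), $K_{\gamma y}$ induces at least $\operatorname{Alt}(\Omega_y)$.

Otherwise $|C|=5$, $D=C^{-1}$ and $|\Omega_z|=4$. The elements of $H$ that are even on every $\Omega_z$ map $P$-equivariantly to the $\mathbb F_3$-vector space
$$V=\prod_{z\in B^\circ}\operatorname{Alt}(\Omega_z)^{\mathrm{ab}}.$$
After conjugation, the additional hypothesis in (I) gives such an element $h$ whose image $\bar h$ has exactly one zero coordinate. Choose $g\in G$ inducing a double transposition of $B^\circ$ that moves this coordinate. Replacing $g$ by an odd power, we may assume that its order on $V$ is a power of two.

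Then $g$ is semisimple on $V$ and does not fix $\bar h$. Thus $\bar h(g-1)^r\ne0$ for all $r$. By (2), some element of $G\cap H$ induces a $3$-cycle on some $\Omega_z$. Conjugating in $G$, we may take $z=y$. A subnormal subgroup of $\operatorname{Alt}(4)$ or $\operatorname{Sym}(4)$ containing a $3$-cycle contains $\operatorname{Alt}(4)$. This proves the Claim for $\gamma y$.

**The step in case (II), when $|C|\ge4$.** Take $u$ as in (II). Choose $u'\in\Sigma$ inducing on $C$ the transposition of two states at which the outputs of $u$ have different parities. The word $[u,u']$ has even length, fixes $C$ pointwise, and has odd output at exactly those two states. By conjugation, for any two points of $B$ there is an element of $H$ that is odd at exactly those points of $B$.

Choose three points of $B^\circ$, including $y$. Let $h\in H$ be odd at two of them and even at all other points of $B$. Let $g\in G$ induce a $3$-cycle on the chosen points. Every commutator $[h,g,\dots,g]$ is again odd at exactly two of the three. Conjugating by a power of $g$ makes it odd at $y$. Now apply (2) and (4).

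**The step in case (II), when $|C|=3$.** We use the following facts about the Aleshin automaton, with states $a,b,c=c_1$. They are proved in [VV1] and restated in [VV2, Lemma 3.1 and Propositions 3.2, 3.5].

* The group induced by $\Sigma$ is transitive on the reduced words having any given sequence of exponents.
* It is generated by the letterwise permutations $\pi_\sigma$, $\sigma\in\operatorname{Sym}\{a,b,c\}$, and two commuting involutions $E_0,E_1$ with $E_0E_1=\pi_{(ab)}$.
* The maps $E_0,E_1$ are the states of an automaton. State $E_0$ applies $(a^{-1}\,b^{-1})$ to the current letter, and $E_1$ applies $(a\,b)$. The state changes exactly on reading $a^{\pm1}$ or $b^{\pm1}$.

Consider the reduced words of a fixed positive length with a fixed alternating sequence of exponents. Let $R$ be the group that $\Sigma$ induces on them. There are three choices for the first letter and two for each later letter, so $|R|=3\cdot2^s$ for some $s$. Let $N$ be the normal subgroup generated by the elements of order three.

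We show that $N$ is transitive. It contains $\pi_{(abc)}$, so $R/N$ is generated by $E_0,E_1$ and is abelian. It acts transitively on the $N$-orbits. Now $E_0$ fixes $ab^{-1}ab^{-1}\cdots$ and $c^{-1}ab^{-1}a\cdots$, while $E_1$ fixes $b^{-1}ab^{-1}a\cdots$ and $cb^{-1}ab^{-1}\cdots$. In a transitive abelian action, an element with a fixed point acts trivially. So there is only one $N$-orbit.

Write the extended path as $(v_0,\dots,v_k)$. Let $j$ be least such that $v_{i-1},v_{i+1}$ lie in the same block at $v_i$ for all $j<i<k$. Then $v_j^{-1}v_k$ is an alternating Aleshin word. If $j=0$, put $G'=L_{v_0}$. Otherwise let $G'$ be the group $G$ constructed above for $(v_0,\dots,v_j)$ and the block containing $v_{j+1}$.

In both cases $G'$ is subnormal in $L_{v_j}$ and induces a $3$-cycle on that block. Consider its action on the corresponding alternating paths of length $k-j+1$ from $v_j$. It induces a subnormal subgroup of $R$ of order divisible by three. By Sylow's theorem, applied along a subnormal series, this subgroup contains $N$. It is therefore transitive.

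So some element of $G'$ fixes $v_k$ and interchanges its two alternating continuations. This element is odd at $v_k$. For $j<i<k$, it fixes two points of the three-point block $B_i$, and hence all three. It therefore lies in $K_{(v_0,\dots,v_k)}$. The Claim is proved.

### 3.3. Proof of Theorem 4

The set of words in $F$ acting trivially on $X^*$ is closed under sections. Since $\Sigma$ has finite orbits on $F$, this set is $\Sigma$-invariant.

Suppose it contains a reduced word $wq$, with $q$ in a component $C$. By the Claim, or by transitivity on $C$ if $w=e$, it also contains $wq'$ for some $q'\in C\setminus\{q\}$. Thus $q,q'$ define the same transformation. By $2$-transitivity, all states of $C$ do.

Then $u^q$ is independent of $q\in C$ for every $u\in\Sigma$. This contradicts (I) and the parity condition in (II), and it is false for the Aleshin automaton. ∎

## 4. Proof of Theorem 2

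In a chain automaton, the letters $\mathtt0,\mathtt1$ act on the states as
$$\alpha=(a\,c_1\dots c_m),\qquad\beta=(a\,b\,c_1\dots c_m).$$
These have opposite signs. They generate the symmetric group, since $\beta\alpha^{-1}=(a\,b)$. The inverse automaton is obtained by interchanging the names of the letters. Thus chain automata are bireversible. By this symmetry, in checking (I) or (II) we may assume $C\subseteq Q$. We use the names $a,b,c_i$ in every component.

**Condition (H).** The kernel on $C'$ induces a normal subgroup of $\operatorname{Sym}(C)$. The corresponding quotient is also a quotient of $\operatorname{Sym}(C')$. If the sizes are distinct and are not $3$ and $4$, this quotient has order at most two, as required.

If $C'=C^{-1}$, a nontrivial such quotient would force the sign characters of $\Sigma$ on $C$ and $C'$ to coincide. They differ on $\mathtt0$. So (H) holds in all the cases considered.

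**Part 2(ii).** The word $\mathtt0^{m+1}$ fixes every state of $C$. Its output from $b$ is $\mathtt1^{m+1}$. Its output from $a$ has one letter $\mathtt0$ for each passive state. These outputs have different parities, so (II) applies.

**Part 2(i).** Every component now has $m\ge4$. We show that $C$ is separated on an arbitrary component $D$.

Let $y$ be the letter fixing $b$ in $D$. Both letters send $\{a,b\}$ to $\{b,c_1\}$. Hence, for a letter $x$ and a positive word $z$ of length at most three, we have in $D$
$$\bigl|(\{a,b\}\cdot xz)\cap\{a,b\}\bigr|=\begin{cases}1&\text{if $z$ is a power of $y$,}\\0&\text{otherwise.}\end{cases}\tag{5}$$

The table below gives a word $z$ and states $p,p'\in\{c_2,\dots,c_m,a\}$ of $C$ with two properties. Both $p\cdot z$ and $p'\cdot z$ are among the $c_i$, and exactly one of $z^p,z^{p'}$ is a power of $y$. In the last four rows, $c_2,\dots,c_{m-1}$ are assumed active.

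| Case | $y$ | $z$ | $p$ | $z^p$ | $p'$ | $z^{p'}$ |
|---|---|---|---|---|---|---|
| $c_i$ passive, $1<i<m$ | either | 0 | $a$ | 1 | $c_i$ | 0 |
| $c_m$ passive | 1 | 10 | $c_m$ | 11 | $c_2$ | 01 |
| $c_m$ passive | 0 | 011 | $c_m$ | 000 | $a$ | begins with 1 |
| only $c_1$ passive | 1 | 01 | $a$ | 11 | $c_2$ | 10 |
| only $c_1$ passive | 0 | 110 | $a$ | 000 | $c_{m-1}$ | 001 |

Let $q,q'\in\{c_1,\dots,c_m\}$ be the predecessors of $p,p'$. Put $t=\mathtt1\,\mathtt0^{-1}\in\Sigma$. This word acts as $(a\,b)$ on every component, and its output from any $c_i$ is $t^{\pm1}$.

With $s=\mathtt0z$, the word $u=tsts^{-1}$ fixes $q$ and $q'$, and
$$u^q=t^{\pm1}s^q\,t^{\pm1}(s^q)^{-1}.$$
The same formula holds for $q'$. Each output acts on $D$ as a product of two transpositions. By (5), one product has order three and the other has order two. So (I) applies.

**Part 1.** If all states are active, the group has order two. Apart from the stated exception, part 2 covers every other case except five states with exactly two passive.

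In that case take $u=\mathtt0^4$, which fixes $Q$ pointwise. The output $u^b=\mathtt1^4$ acts as a $5$-cycle on $Q$ and trivially on $Q^{-1}$. Each of the other four outputs contains each letter twice. On either component it therefore acts as a conjugate of
$$\alpha^2\beta^2=(b\,c_2\,c_1)\qquad\text{or}\qquad(\alpha\beta)^2=(b\,c_3\,c_1).$$
All conditions of (I) hold.

**Part 3.** Let $h$ flip every letter of a word. The Bellaterra counterpart is its own inverse automaton, so its states are involutions $B_q=qh=hq^{-1}$.

Suppose the chain automaton is free, and consider a nonempty product $B_{q_1}\cdots B_{q_k}$ with $q_i\ne q_{i+1}$. For even $k$, it equals $q_1q_2^{-1}\cdots q_{k-1}q_k^{-1}$ and is nontrivial. For odd $k$, its triviality would put the involution $h$ in a free group. Thus the $B_q$ generate the required free product.

The counterpart of the exceptional automaton is the automaton $\mathcal B_4$ of [SV], where it is proved to generate the free product of four groups of order two. ∎

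## 5. Proof of Theorem 3

Put $n=|Q|\ge2$. For a letter $x$, the map $\varphi_x(w)=w\cdot x$ is a homomorphism from the stabilizer of $x$ in $F$ to $F$.

**If $x\notin X_b$, then $\varphi_x$ is not injective.** Let $O$ be the orbit of $x$, of size $d$. Relabel each edge $z\to z^q$ of its Schreier graph by $q\cdot z$. The induced map from the fundamental group to $F$ is $\varphi_x$. The relabelled graph is folded, in the sense of Stallings [St], exactly when the restriction to $O$ is bireversible. So at least one fold is possible.

If $\varphi_x$ were injective, each fold would remove one vertex and one edge. After $j\ge1$ folds we would reach a folded graph with $d-j$ vertices and $nd-j$ edges. But a folded graph on $d-j$ vertices has at most $n(d-j)<nd-j$ edges. This is a contradiction.

**Reduction to $X_b$.** If the restriction to $X_b$ is free, then so is $A$. Conversely, suppose the kernel $M$ of $F$ on $X_b^*$ is nontrivial. We use the fact that finitely many nontrivial normal subgroups of a free group have nontrivial intersection.

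Apply this fact inside the finite-index subgroup of $F$ fixing all letters. It shows that the normal subgroup
$$K=\{w\in F:\ x^w=x\text{ and }w\cdot x=e\text{ for all }x\notin X_b\}$$
is nontrivial. Hence we can choose $e\ne w\in K\cap M$.

For $x\in X_b$, the map $\varphi_x$ sends $M$ to itself injectively and preserves word length. It is therefore an automorphism of $M$. The orbit $w_1,\dots,w_r$ of $w$ under the group generated by these automorphisms is finite.

Let $R$ be the intersection of the normal closures of $w_1,\dots,w_r$ in $M$. Then $R$ is nontrivial, lies in $K\cap M$, and is invariant under $\varphi_x$ for all $x\in X_b$. So every element of $R$ fixes every letter and has all its sections in $R$. Thus $R$ acts trivially on $X^*$, and $A$ is not free.

**Two states.** It now suffices to treat bireversible automata, for which we recall the argument of [W]. Put $t=ab^{-1}$ and $N=|X|!$. The elements $t^{\pm N}$ fix every letter. Their sections are reduced words with the same alternating exponents, and so are again $t^{\pm N}$. Hence $t^N$ acts trivially.

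Finally, an automaton with one state or one letter generates a finite group. For $n\ge3$, Theorem 2 gives a free binary automaton. Adding letters that each state copies without changing state preserves freeness. ∎

## 6. Proof of Theorem 1

### 6.1. The random model

In a binary automaton whose letters permute $Q$, write their actions as $\alpha$ and $\tau\alpha$. Let $S$ be the set of active states. Identify $Q^{-1}$ with $Q$. In the inverse automaton, $\mathtt0$ acts as $\tau\alpha$ on $S$ and as $\alpha$ elsewhere. It follows that bireversibility is equivalent to $S\tau=S$.

In that case write $\tau=\tau_S\tau_{S^c}$, with factors supported on $S$ and its complement. The letters act in the inverse automaton as $\tau_S\alpha$ and $\tau_{S^c}\alpha$. The number of binary bireversible automata on $n$ labelled states is therefore
$$n!\sum_{s=0}^n\binom ns s!\,(n-s)!=n!\,(n+1)!.\tag{6}$$

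Choose one uniformly. Then $\alpha$ is uniform and independent of $(S,\tau)$, and $|S|$ is uniform on $\{0,\dots,n\}$. A permutation $\tau$ with $c(\tau)$ cycles has probability $2^{c(\tau)}/(n+1)!$. Given $S$, both restrictions of $\tau$ are uniform, so $\mathbb E\,c(\tau)=O(\log n)$. Thus, with probability tending to one (*whp*),
$$c(\tau)\le\log^2n,\qquad |S|\ge\sqrt n.\tag{7}$$
Inversion of automata preserves the distribution. So each of the next four statements also holds for the inverse automaton.

### 6.2. Four generic properties

**(A) Whp, $\Sigma$ induces at least $\operatorname{Alt}(Q)$.**

Babai and Hayes [BH] prove that a subgroup of $\operatorname{Sym}(n)$ with $o(n)$ fixed points, together with a uniform random permutation, generates a group containing $\operatorname{Alt}(n)$ whp. By (7), this applies to $\langle\tau\rangle$ and $\alpha$.

**(B) Whp, the $\Sigma$-sets $Q$ and $Q^{-1}$ are not isomorphic.**

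Fix $(S,\tau)$ satisfying (7). An isomorphism $\phi$ satisfies
$$\phi^{-1}\tau\phi=\tau_{S^c}\tau_S^{-1},\qquad\alpha\phi\alpha^{-1}=\phi\tau_S.$$
The first equation has at most $n^{c(\tau)}$ solutions. For a given $\phi$, the second is impossible unless $\phi$ and $\phi\tau_S$ are conjugate. In that case its probability is the reciprocal of the size of their conjugacy class, and $\phi$ moves
$$r\ge\tfrac12|\operatorname{supp}\tau_S|\ge\tfrac12(\sqrt n-\log^2n)$$
points.

Choose $\lceil r/3\rceil$ disjoint pairs $(q,q\phi)$ of moved points. Permuting their second entries gives $\lceil r/3\rceil!$ distinct conjugates of $\phi$. The probability of an isomorphism is therefore at most
$$\frac{n^{\log^2n}}{\lceil(\sqrt n-\log^2n)/6\rceil!}=o(1).$$

**(C) If $K(n)\to\infty$, then whp $\alpha$ has cycles of two distinct prime lengths $k,\ell\le K(n)$, with the $k$-cycle containing both active and passive states.**

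Fix $\eta>0$. With probability at least $1-2\eta-o(1)$, we have $\eta\le|S|/n\le1-\eta$. Given such an $S$, the expected number of cycles of length at least $K_0$ lying in $S$ or in its complement is at most $\sum_{k\ge K_0}2(1-\eta)^k/k$. This is less than $\eta$ for large $K_0$.

The numbers of $k$-cycles of a uniform permutation converge jointly to independent Poisson variables with means $1/k$. The sum of the reciprocals of the primes diverges. So for a large fixed $K_1$, cycles of two distinct prime lengths in $[K_0,K_1]$ occur with probability at least $1-\eta-o(1)$. Since $\eta$ is arbitrary, (C) follows.

**(D) Fix distinct primes $k,\ell$ and a nonconstant word $V\in\{\mathtt0,\mathtt1\}^k$. Whp, the permutation induced by $V^\ell$ is not a $k$-th power in $\operatorname{Sym}(Q)$.**

Let $Z_m$ count the $m$-cycles of the permutation induced by $V$. We first show that the $Z_m$ converge jointly to independent Poisson variables with means $1/m$. This is the standard moment argument for words in random permutations (compare [N]), adapted to the distribution of $\tau$.

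Substitute $\mathtt0\mapsto\alpha$ and $\mathtt1\mapsto\tau\alpha$ in $V$. The resulting positive word $W$ contains $\alpha$. It is not a proper power, because $V$ is not one and the substitution is a change of free basis.

Consider the digraph on $Q$ with labelled edges $q\to q\alpha$ and $q\to q\tau$. A partial injection with $i$ edges and $z$ closed cycles is contained in $\tau$ with probability
$$2^z\,\frac{(n-i+1)!}{(n+1)!}.$$
To see this, contract its paths and use $\sum_{\pi\in\operatorname{Sym}(j)}2^{c(\pi)}=(j+1)!$.

Hence a fixed labelled digraph with $v$ vertices and $i$ edges, in which each label defines a partial injection, has an expected number of embeddings equal to
$$(1+o(1))\,2^zn^{v-i},\tag{8}$$
where $z$ counts its $\tau$-cycles.

Let $Z'_m$ count the simple directed cycles labelled $W^m$. Such a cycle has $z=0$ and exactly $m$ automorphisms. In a joint factorial moment of orders $r_m$, the vertex-disjoint tuples contribute $\prod m^{-r_m}+o(1)$, by (8). Every other tuple has a union with more edges than vertices, and these contribute $O(1/n)$. So the $Z'_m$ have the asserted limit.

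Also $Z_m=Z'_m$ whp. Each simple cycle labelled $W^m$ gives exactly one $m$-cycle of $V$. Conversely, an $m$-cycle of $V$ gives a closed walk labelled $W^m$. By (8), whp every such walk runs around a single simple cycle. It does so only once, because $W$ is not a proper power and $m$ is the least period of the starting point.

Now let $m$ be divisible by $k$ but not by $\ell$. In a $k$-th power, the number of $m$-cycles is divisible by $k$. In $V^\ell$, this number is $Z_m+\ell Z_{\ell m}$. So the event
$$Z_m=1,\qquad Z_{\ell m}=0$$
prevents $V^\ell$ from being a $k$-th power. For different such $m$, these events involve disjoint sets of variables. In the limit they are independent, with probabilities at least $\exp(-2)/m$. The sum of these bounds diverges. Taking arbitrarily large finite sets of values of $m$ proves (D).

### 6.3. Completion of the proof

Choose $K(n)\to\infty$ so slowly that whp (D) holds simultaneously for all $k,\ell\le K(n)$ and all $V$. For $n\ge8$, let $\mathcal G_n$ consist of the automata that, together with their inverses, satisfy (A)–(D) with this bound. Its proportion tends to one.

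Take a disjoint union of members of $\mathcal G_n$ with pairwise nonisomorphic unlabelled Moore diagrams. An automaton and its inverse have the same unlabelled diagram. So, by (B), all components are pairwise nonisomorphic $\Sigma$-sets.

Suppose the kernel on a component $C'$ acted trivially on another component $C$. By (A), we would obtain an isomorphism between the two induced groups. Since $n\ge8$, it would be induced by a bijection, making $C$ and $C'$ isomorphic $\Sigma$-sets. Hence this kernel induces a nontrivial normal subgroup on $C$, and (H) follows.

Let $C,D$ be any components. Choose $q,q'\in C$ on the $k$-cycle and the $\ell$-cycle supplied by (C). The word $u=\mathtt0^{k\ell}$ fixes both. Its outputs have the form
$$u^q=V^\ell,\qquad u^{q'}=U^k,$$
with $V$ nonconstant of length $k$. On $D$, the second is a $k$-th power and the first is not, by (D). Their cycle types differ, so $C$ is separated on $D$. By Theorem 4(I), the union is free.

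In particular, every member of $\mathcal G_n$ is free. Conversely, Theorem 3 shows that a free binary automaton with $n\ge2$ states is bireversible, since $X_b$ must contain both letters. The states of a free automaton define distinct transformations, so it has exactly $n!$ distinct labellings. Dividing (6) by $n!$ gives both bounds on $f(n)$. ∎
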